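\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Cov}{{\bf Cov}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The Distribution of Patterns of Arbitrary Size in Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n$ be the number of occurrences of a tree $M$ as a pattern in a uniformly random labeled tree of size $n$. We determine the Kolmogorov distance between the standardized $X_n$ and the normal law, up to absolute constant factors, for every $n$ and every $M$. In particular, the central limit theorem holds uniformly over the patterns with $\ell$ nodes if and only if $(\ell-2)!=o(n)$. For patterns with arbitrary filled and empty nodes we give a necessary and sufficient condition for asymptotic normality, again without restriction on the size. For the number of paths with $\ell\ge3$ nodes this condition is $\ell=o(\sqrt n)$.
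\end{abstract}

\maketitle

\section{Introduction}

This paper is about pattern counts in the uniformly random tree $T_n$ on the nodes $1,\dots,n$, when the pattern may depend on $n$. A \emph{pattern} is an unlabeled tree $M$ with $\ell\ge3$ nodes, of which $k$ are internal and $s=\ell-k$ are leaves. An \emph{occurrence} of $M$ in a tree $T$ is a subtree isomorphic to $M$ whose internal nodes meet no other edge of $T$. The set of these internal nodes is the \emph{core} of the occurrence, and determines it. Two occurrences \emph{overlap} if their cores intersect. Let $X_n$ be the number of occurrences in $T_n$. Chyzak, Drmota, Klausner and Kok \cite{CDKK} proved that, for fixed $M$, it is asymptotically normal with mean $\mu n+O(1)$ and variance $\sigma^2n+O(1)$.

We measure the distance to normality by
\[
d(X)=\sup_x\Bigl|\PP\bigl(X-\E X\le x\sqrt{{\bf Var}\,X}\bigr)-\PP(\mathcal N\le x)\Bigr|,
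\]
where $\mathcal N$ is standard normal, and we put $d(X)=1$ if $X$ is constant. A sequence is \emph{asymptotically normal} if this distance tends to $0$.

The distance is governed by one bounded random variable that does not depend on $n$. Let $\T$ be the Galton--Watson tree with Poisson$(1)$ offspring. Let $\hat\T$ be a one-way infinite path, rooted at its first node, with an independent copy of $\T$ rooted at each node. Identify a uniformly chosen leaf of $M$ with the root of $\hat\T$, and every other leaf with the root of an independent copy of $\T$. In the resulting tree $M^*$, let $C\ge1$ be the number of occurrences of $M$ that overlap the original one, itself included. With $\alpha$ the number of automorphisms of $M$, set
\[
\mu=\frac{se^{-k}}{\alpha},\qquad v=\mu\,\E C,\qquad
L(n,M)=\frac1{\E C}\,\E\Bigl[C\min\Bigl(1,\frac C{\sqrt{nv}}\Bigr)\Bigr].
\]
We prove the following.

\begin{theorem}\label{Th1}
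There are absolute constants $c,A>0$ such that, for every pattern $M$ and every $n\ge1$,
\[
c\,L(n,M)\le d(X_n)\le A\,L(n,M).
\]
In particular, for any sequence of patterns $M_n$, the number of occurrences of $M_n$ in $T_n$ is asymptotically normal if and only if $L(n,M_n)\to0$.
\end{theorem}

\begin{corollary}\label{Cor1}
Up to absolute constant factors, the maximum of $d(X_n)$ over the patterns with $\ell$ nodes is $\min\bigl(1,\sqrt{(\ell-2)!/n}\bigr)$.
\end{corollary}

Individual patterns can be larger than this. For the path with $k$ internal nodes the distance has order $\min(1,\sqrt{e^k/n})$. By analogy with Ruci\'nski's theorem on subgraph counts in random graphs \cite{Ru}, one might expect normality whenever $\E X_n\to\infty$ and $X_n/\E X_n\to1$ in $L^2$. We show that this is false. The variable $C$ also gives a short formula for the variance constant of \cite{CDKK}:
\begin{equation}\label{eq:sigma}
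\sigma^2=\mu\,\E C-\mu^2\bigl((s-2)^2+2k-1\bigr).
\end{equation}

In \cite[Section 5.3]{CDKK} it was proposed to prescribe the degrees of an arbitrary set of ``filled'' nodes. This covers subgraph counts and fringe subtrees. Theorem~\ref{Th2} gives a necessary and sufficient condition for asymptotic normality for all sequences of such patterns. In that generality we do not determine the rate.

\medskip

The closest earlier work is due to Isaev, Southwell and Zhukovskii \cite{ISZ}. They showed that $\sigma^2>0$, as conjectured in \cite{CDKK}, and proved asymptotic normality for every fixed pattern with filled and empty nodes, by a martingale method that gives rates of the form $n^{-1/4+\varepsilon}$. They also treated paths of length up to $n^{1/8-\varepsilon}$, counted as subgraphs. By Corollary~\ref{Cor2} the exact range is $o(\sqrt n)$. For a single fixed pattern in the sense of \cite{CDKK}, the rate $n^{-1/2}$ is the usual one for quasi-powers \cite{Hw}, so the content of Theorem~\ref{Th1} is its uniformity.

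In conditioned Galton--Watson trees, fixed subtrees were studied by Janson \cite{Ja} and by Rakotoniaina and Ralaivaosaona \cite{RR}. Poisson and normal limits for growing fringe subtrees, whose copies cannot overlap, are due to Cai and Devroye \cite{CD} and to Berzunza Ojeda, Holmgren and Janson \cite{BHJ}. For growing plane patterns that can overlap, \cite{CD} contains a law of large numbers. Kortchemski and Vetter \cite{KV} obtained Poisson approximations for rare patterns, and name central limit theorems as a further direction. For sums of independent variables, lower bounds on the rate in terms of truncated moments were given by Hall and Barbour \cite{HB}.

\medskip

Section~\ref{sec:trees} collects counting formulae and cuts the tree into blocks that no core can leave. Section~\ref{sec:patterns} compares the number of cores in a block with $C$. Theorem~\ref{Th1} and its consequences are proved in Section~\ref{sec:asymptotics}, using an analytic result that is established in the appendix. Section~\ref{sec:extensions} treats filled and empty nodes.

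Throughout, $A$ and $c$ are positive absolute constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are absolute unless we say otherwise, and $(n)_j=n(n-1)\cdots(n-j+1)$.

\section{Counting Trees and Cutting Trees into Blocks}\label{sec:trees}

\subsection{Trees and Forests}

Consider a tree in the complete graph $K_n$ whose nodes have been declared \emph{filled} or \emph{empty}. It \emph{occurs} if it is contained in $T_n$ and its filled nodes meet no other edge of $T_n$. Take $t$ node-disjoint such trees, with $s_1,\dots,s_t\ge1$ empty nodes, and with $k_*$ filled nodes and $e_*$ edges in total. Contracting each of them and applying the weighted Cayley formula gives (see \cite[Section 2.1]{ISZ})
\begin{equation}\label{eq:F}
\PP(\text{all $t$ trees occur})=s_1\cdots s_t\,\frac{(n-k_*)^{n-e_*-2}}{n^{n-2}}.
\end{equation}

We also use the following classical facts \cite[Chapter 6]{Pi06}. A uniform forest on $m$ labeled nodes with $j$ prescribed roots, with children ordered at random, has the shape of $j$ independent copies of $\T$ conditioned to have $m$ nodes in total. The condition has probability
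\begin{equation}\label{eq:P}
P_j(m)=j\,\frac{(m)_j}{m^j}P_1(m),\qquad P_1(m)=\frac{e^{-m}m^{m-1}}{m!}=\frac{1+O(1/m)}{\sqrt{2\pi m^3}}.
\end{equation}
We set $P_0(0)=1$, and $P_j(m)=0$ in all other cases with $m\le0$.

Write $\lambda_n$ and $\sigma_n^2$ for the mean and variance of $X_n$. For $n\ge\ell$, formula \eqref{eq:F} gives
\begin{equation}\label{eq:mean}
\lambda_n=\frac{(n)_\ell}{\alpha}\,\frac{s(n-k)^{n-\ell-1}}{n^{n-2}}=n\mu\,\frac{P_s(n-k)}{sP_1(n)}.
\end{equation}
Permuting leaves with a common neighbor shows that $\alpha\ge2^{s-k}$. Hence
\begin{equation}\label{eq:mu}
e^{-\ell}/\ell!\le\mu\le s2^{-s}(2/e)^k\le\min\bigl(1/2,\ \ell(2/e)^\ell\bigr).
\end{equation}

\subsection{Blocks}

Let $q\ge1$ be minimal such that $M$ has no node of degree $q+1$. Nodes of degree $q+1$ are called \emph{separators}; they lie in no core. Let $\xi$ be Poisson$(1)$, and put $p_j=\PP(\xi=j)$ and $\beta=qp_q$. All the degrees $1,\dots,q$ appear in $M$, so $q=O(\sqrt\ell)$ and
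\[
\log(1/\beta)=O(\sqrt\ell\log\ell).
\]
By \eqref{eq:mu}, separators are therefore much more frequent than occurrences of a large pattern. This is why our estimates will be uniform in $M$.

In a rooted plane tree, cut every edge from a separator to one of its children. The components are the \emph{blocks}. The \emph{shape} $b$ of a block records its plane structure, the original degrees of its nodes, and whether its top node has a parent. Let $Z(b)$ be its number of nodes, $K(b)$ the number of cut edges leading down from it, and $|b|=Z(b)+K(b)$. Every core lies in one block. The number $Y(b)$ of cores in a block depends only on its shape, and $Y(b)\le|b|^\ell$. Rooting $T_n$ at node $1$, we have
\[
X_n=\sum_{\text{blocks $b$ of }T_n}Y(b).
\]
Two cores lie in the same block exactly when the path between them contains no separator. This relation does not depend on the root.

Let $\B^\circ$ be the top block of $\T$. Let $\B$ be the top block of $\T$ when it is \emph{planted}, that is, when its root is given a phantom parent. Then $\B$ is a Galton--Watson tree with offspring $\xi'=\xi{\bf 1}_{\xi\ne q}$, of mean $1-\beta$. Thus $\E Z(\B)=1/\beta$ and $\E K(\B)=1$. The block $\B^\circ$ consists of a root and, unless $\xi=q+1$, of $\xi$ independent copies of $\B$.

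\begin{lemma}\label{lem:tail}
Let $R=A_1\ell^4\beta^{-4}$, with $A_1$ a sufficiently large absolute constant. If $N$ is $|\B^\circ|$, or a sum of at most $\ell$ independent copies of $|\B|$, then
\[
\E\bigl[(2N)^{2\ell+5}e^{N/R};\,N>R\bigr]\le\mu.
\]
\end{lemma}

\begin{proof}
For $0\le\theta\le1$ we have $\E e^{\theta(\xi'-1)}\le1-\theta\beta+A\theta^2$. Exploring $\B$ one node at a time gives
\[
\PP(Z(\B)>m)\le\PP(\xi_1'+\dots+\xi_m'\ge m)\le e^{-c\beta^2m}.
\]
Since $|\B|\le(q+1)Z(\B)$, we get $\E e^{|\B|/R_0}\le2$ for some $R_0=A\ell\beta^{-2}$. Then $\E e^{|\B^\circ|/R_0}\le A$, so $\E e^{N/R_0}\le A2^\ell$ in all cases. Put $j=2\ell+5$. For $N>R\ge4R_0$,
\[
(2N)^je^{N/R}\le(8jR_0)^je^{-R/(2R_0)}e^{N/R_0}.
\]
As $R/R_0\ge cA_1\ell^2R_0$, the claim follows from the lower bound in \eqref{eq:mu}.
\end{proof}

We fix $A_1$ large enough for this lemma, for Lemma~\ref{lem:moments} and for the appendix. By \eqref{eq:mu},
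\begin{equation}\label{eq:omega}
\omega:=R^{15}\mu\longrightarrow0\qquad\text{as $\ell\to\infty$, uniformly in $M$.}
\end{equation}
For a complex function $h$ on shapes we put
\[
\|h\|=\E\bigl[|h(\B)|e^{|\B|/R}\bigr]+\E\bigl[|h(\B^\circ)|e^{|\B^\circ|/R}\bigr].
\]

\section{Counting Patterns in Blocks}\label{sec:patterns}

\subsection{The Tree Seen from an Occurrence}

For an internal node $w$ of $M$ let $r_w=\deg w-1$. A \emph{planted version} of $M$ is a plane tree obtained by deleting a leaf, rooting at its neighbor and ordering the children of every node. The automorphisms act freely on these choices. So the number $\kappa$ of planted versions satisfies
\begin{equation}\label{eq:kappa}
\kappa=\frac s\alpha\prod_wr_w!,\qquad \mu=\kappa\prod_wp_{r_w}.
\end{equation}
Orient any tree towards a leaf or along an infinite path, and order the children. An occurrence is determined by its planted version and the top node of its core. If it overlaps a given occurrence, this top node lies in the given core or is one of the $k-1$ nearest ancestors of that core. Therefore
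\begin{equation}\label{eq:Cmax}
C\le(2k-1)\kappa,
\end{equation}
and the same bound holds in every finite tree.

Let $\E_n^*$ denote expectation given that a fixed copy of $M$ occurs in $T_n$, and let $\E^*$ refer to $M^*$. In both cases, deleting the core leaves $s$ planted trees. Let $\B_1,\dots,\B_s$ be their top blocks, and put $Z=\sum Z(\B_i)$ and $K=\sum K(\B_i)$. The number $C$ of occurrences that overlap the given one is a function of these blocks. The number of cores in the same block as the given one is
\begin{equation}\label{eq:V}
V=C+Y(\B_1)+\dots+Y(\B_s).
\end{equation}

\begin{lemma}\label{lem:density}
With respect to $s$ independent copies of $\B$, the law of $(\B_1,\dots,\B_s)$ has density $P_K(n-k-Z)/P_s(n-k)$ under $\E_n^*$, and density $K/s$ under $\E^*$.
\end{lemma}

\begin{proof}
In $T_n$ the $s$ trees form a uniform forest on $n-k$ nodes with prescribed roots. In the unconditioned Galton--Watson forest, $K$ independent copies of $\T$ hang below the top blocks. This gives the first density.

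A node of the infinite path of $\hat\T$ has $j$ children, with the path continuing through a specified one, with probability $p_{j-1}/j=p_j$. The path almost surely meets a separator. So the top block of the planted $\hat\T$ has shape $b$, with the path leaving by a specified cut edge, with probability $\PP(\B=b)$. Sum over the cut edges and average over the leaf that carries $\hat\T$.
\end{proof}

The union of two overlapping occurrences of $M$ is an occurrence of a pattern $U$, whose core is the union of the two cores. Let $c(U)$ be the number of ordered pairs of overlapping occurrences in $U$ with union $U$, and let $\mu(U)$ be the constant $\mu$ of $U$.

\begin{proposition}\label{pro:variance} ({\bf Variance})
We have $v=\sum_Uc(U)\mu(U)$. For fixed $M$ we have $\sigma_n^2=\sigma^2n+O_M(1)$, where $\sigma^2$ is given by \eqref{eq:sigma} and is positive.
\end{proposition}

\begin{proof}
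The expected number of ordered overlapping pairs is $\lambda_n\E_n^*C$. By \eqref{eq:mean} it is also $n\sum_Uc(U)\mu(U)+O_M(1)$. By \eqref{eq:P}, the first density in Lemma~\ref{lem:density} tends pointwise to the second. Scheff\'e's lemma and \eqref{eq:Cmax} give $\E_n^*C\to\E C$, which proves the first claim.

To count pairs with disjoint cores, contract both cores. The result is a tree on $n-2k+2$ nodes in which two given nodes have degree $s$, and each of these can be expanded in $k!\,s!/\alpha$ ways. Counting Pr\"ufer codes, the expected number of such ordered pairs is
\[
\frac{s^2}{\alpha^2}\,\frac{(n)_{2\ell-2}(n-2k)^{n-2\ell+2}}{n^{n-2}}
=n^2\mu^2+n\mu^2\bigl(4k(\ell-1)-2k^2-(\ell-1)(2\ell-3)\bigr)+O_M(1).
\]
By \eqref{eq:mean}, $\lambda_n^2=n^2\mu^2+n\mu^2\bigl(2k(\ell+1)-k^2-\ell(\ell-1)\bigr)+O_M(1)$. Subtraction gives \eqref{eq:sigma}.

Positivity follows by the argument of \cite{ISZ}. The number $\sigma^2\ge0$ is a rational polynomial in $1/e$ with lowest term $se^{-k}/\alpha$, and $e$ is transcendental.
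\end{proof}

The running example of \cite{CDKK} has three internal nodes of degree $3$, so $k=3$, $s=5$, $\alpha=8$. There are two unions $U$ with four internal nodes and two with five. We recover the value found there:
\[
\sigma^2=\frac5{8e^3}+\Bigl(\frac32+\frac34\Bigr)\frac1{e^4}+\Bigl(\frac74+\frac78\Bigr)\frac1{e^5}-14\Bigl(\frac5{8e^3}\Bigr)^2=\frac{20e^3+72e^2+84e-175}{32e^6}.
\]

\subsection{From Blocks to Overlapping Occurrences}

\begin{lemma}\label{lem:moments}
We have $\|Y\|\le R\mu$ and $\|Y^2\|\le Rv$.
\end{lemma}

\begin{proof}
Let $y$, $y'$ and $y''$ be the expected numbers of cores, of ordered overlapping pairs, and of ordered disjoint pairs in $\B$. They are finite by Lemma~\ref{lem:tail}. By \eqref{eq:kappa}, the expected number of cores containing the root is $\mu$. Given that a planted version matches at the root, its $s-1$ leaves carry independent copies of $\B$. We decompose at the root, apply the same reasoning to each union $U$, and use $\E\xi(\xi-1)=1$. This gives
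\[
y=\mu+(1-\beta)y,\qquad y'=v+(1-\beta)y',\qquad y''\le2\mu(s-1)y+(1-\beta)y''+y^2.
\]
In $\B^\circ$ the expected number of cores containing the root is $ke^{-k}/\alpha=k\mu/s$, by the count \eqref{eq:kappa} with $M$ rooted at an internal node. The three expectations for $\B^\circ$ are thus at most $y+\ell\mu$, $y'+\ell v$ and $y''+y^2+2k\mu y$.

Since $\mu^2\le\mu\le v$, both blocks satisfy $\E Y\le A\ell\beta^{-1}\mu$ and $\E Y^2\le A\ell\beta^{-3}v$. The weight $e^{|b|/R}$ is at most $e$ for $|b|\le R$, and Lemma~\ref{lem:tail} bounds the contribution of the other shapes.
\end{proof}

Let $\nu_j$ be the expected number of blocks of $T_n$ with exactly $j$ cores.

\begin{proposition}\label{pro:compare} ({\bf Truncated Moments})
Suppose that $\ell$ exceeds a suitable absolute constant and that $n\mu\ge1$. Then $\lambda_n\asymp n\mu$ and, uniformly in $a>0$,
\[
\sum_j\nu_j\,j^2\min(1,j/a)\asymp n\mu\,\E\bigl[C\min(1,C/a)\bigr].
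\]
In particular $\sum_j\nu_jj^2\asymp nv$.
\end{proposition}

\begin{proof}
By \eqref{eq:omega} we may assume $n\ge R^{15}$. Then $\lambda_n\asymp n\mu$ by \eqref{eq:P} and \eqref{eq:mean}. Put $g(x)=x\min(1,x/a)$. For integers $x,y\ge0$,
\[
g(1)x\le g(x)\le g(1)x^2,\qquad g(x+y)\le4g(x)+4g(y).
\]
The sum in the statement equals $\lambda_n\E_n^*g(V)$.

Let $N=Z+K$. On $\{N\le n^{1/3}\}$ the two densities of Lemma~\ref{lem:density} agree up to constant factors, by \eqref{eq:P}. On the complement both are $O(N^5)$, because $1/P_s(n-k)=O(n^{3/2})$, and there $g(V)\le g(1)(2N)^{2\ell}$. By Lemma~\ref{lem:tail}, the complement contributes $O(\mu g(1))$ to either expectation. Since $g(V)\ge g(1)$ and $\mu$ is small, $\E_n^*g(V)\asymp\E^*g(V)$.

Next, $g(C)\le g(V)\le4g(C)+4g(1)(V-C)^2$. By \eqref{eq:V}, the Cauchy--Schwarz inequality and Lemmas~\ref{lem:density} and~\ref{lem:moments},
\[
\E^*(V-C)^2\le s\,\E\bigl[(K(\B)+s-1)Y(\B)^2\bigr]\le s(R+s)\|Y^2\|\le2R^3\mu\,\E C.
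\]
As $R^3\mu\le1$ and $g(1)\E C\le\E g(C)$, we obtain $\E^*g(V)\asymp\E g(C)$. The last assertion is the case $a=1$.
\end{proof}

\section{Asymptotic Behavior}\label{sec:asymptotics}

For a function $h$ on shapes let
\[
F_n(h)=\E\prod_{\text{blocks $b$ of }T_n}\bigl(1+h(b)\bigr).
\]
This is a polynomial in finitely many values of $h$, and $F_n(e^{itY}-1)=\E e^{itX_n}$. The following is proved in the appendix.

\begin{proposition}\label{pro:zero}
If $n\ge R^3$ and $\|h\|\le R^{-4}$, then $0<|F_n(h)|\le e^n$.
\end{proposition}

Zero-free regions are a known source of central limit theorems; see for example \cite{LPRS}. Here we use one to compare $X_n$ with the compound Poisson law whose jump intensities are the $\nu_j$. Put $\psi(x)=e^{ix}-1-ix+x^2/2$.

\begin{proposition}\label{pro:expansion}
If $n\ge R^3$, then $\sigma_n^2=\sum_j\nu_jj^2+O(\omega nv)$. Moreover, for real $t$ with $|t|\le1/(2\omega)$,
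\[
\E e^{it(X_n-\lambda_n)}=\exp\Bigl(-\frac{\sigma_n^2t^2}2+\sum_j\nu_j\psi(tj)+O(\omega nv|t|^3)\Bigr).
\]
\end{proposition}

\begin{proof}
On the ball $\|h\|<R^{-4}$ expand $\log F_n=\sum_{j\ge1}\Lambda_j$, with $\Lambda_j$ homogeneous of degree $j$. Here $\Lambda_1(h)=\E\sum_bh(b)$. Since $\Re\log F_n\le n$, Carath\'eodory's coefficient inequality on the complex line through $h$ gives
\begin{equation}\label{eq:Lambda}
|\Lambda_j(h)|\le2n\bigl(R^4\|h\|\bigr)^j.
\end{equation}
By polarization, $|\Lambda_2(h)-\Lambda_2(h')|\le4nR^8\|h-h'\|\,\|h+h'\|$.

For $h=e^{itY}-1$, Lemma~\ref{lem:moments} gives $\|h\|\le|t|R\mu\le R^{-4}/2$ and $\|h-itY\|\le t^2Rv/2$. Hence
\[
\log F_n(h)=\sum_j\nu_j(e^{itj}-1)-t^2\Lambda_2(Y)+O\bigl(n|t|^3(R^{10}\mu v+R^{15}\mu^3)\bigr).
\]
The error is $O(\omega nv|t|^3)$. Comparing coefficients of $t$ and $t^2$ gives $\lambda_n=\sum\nu_jj$ and $\sigma_n^2=\sum\nu_jj^2+2\Lambda_2(Y)$. Finally, $|\Lambda_2(Y)|\le2nR^{10}\mu^2\le2\omega nv$.
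\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Write $L=L(n,M)$. The event $\{C\ge\E C/2\}$ carries at least half of $\E C$, so
\begin{equation}\label{eq:Llow}
1\ge L\ge\frac14\min\Bigl(1,\frac{\E C}{\sqrt{nv}}\Bigr)\ge\frac14\min\bigl(1,(n\mu)^{-1/2}\bigr).
\end{equation}
Let $\phi$ be the characteristic function of $W=(X_n-\lambda_n)/\sigma_n$. Esseen's smoothing inequality states that
\begin{equation}\label{eq:Esseen}
d(X_n)\le A\int_{-T}^T\bigl|\phi(\tau)-e^{-\tau^2/2}\bigr|\frac{d\tau}{|\tau|}+\frac AT\qquad(T>0).
\end{equation}
Let $\ell_0$ be a large absolute constant. We distinguish three cases.

\smallskip
\emph{Case 1: $n\mu<1$.} Here $L\asymp1$. If $n<\ell$, then $X_n=0$. Otherwise $\lambda_n\le An\mu(n/(n-k))^{3/2}$ by \eqref{eq:mean}. This is bounded for $n\ge2\ell$, and for $n<2\ell$ it is $O(\ell^{5/2}\mu)=O(1)$. By Markov's inequality $X_n$ has an atom of mass at least $c$, so $d(X_n)\asymp1$.

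\smallskip
\emph{Case 2: $\ell<\ell_0$.} There are finitely many patterns, so constants may depend on $M$, and we may assume that $n$ is large. We have $L\asymp n^{-1/2}$ by \eqref{eq:Cmax} and $\sigma_n^2\asymp n$ by Proposition~\ref{pro:variance}. Also $\sum\nu_jj^3=\Lambda_1(Y^3)=O(n)$ by \eqref{eq:Lambda}, since the exponential moments in the proof of Lemma~\ref{lem:tail} make $\|Y^3\|$ finite. Proposition~\ref{pro:expansion} gives $\phi(\tau)=\exp(-\tau^2/2+O(|\tau|^3/\sqrt n))$ for $|\tau|\le c\sqrt n$, and \eqref{eq:Esseen} gives the upper bound. By Chebyshev's inequality the integer variable $X_n$ has an atom of mass at least $c/\sqrt n$, which gives the lower bound.

\smallskip
\emph{Case 3: $\ell\ge\ell_0$ and $n\mu\ge1$.} Now $\omega$ is as small as we wish, and $n\ge R^3$. Propositions~\ref{pro:compare} and~\ref{pro:expansion} and inequality \eqref{eq:Llow} give
\begin{equation}\label{eq:order}
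\sigma_n^2\asymp nv\ge1,\qquad \sum_j\nu_j\Bigl(\frac j{\sigma_n}\Bigr)^2\min\Bigl(1,\frac j{\sigma_n}\Bigr)\asymp L,\qquad \frac1{\sigma_n}=O(L).
\end{equation}
For $|\tau|\le\sigma_n$ we can therefore write $\phi(\tau)=e^{-\tau^2/2+E(\tau)}$, where
\[
E(\tau)=J(\tau)+O(\omega L|\tau|^3),\qquad J(\tau)=\sum_j\nu_j\psi(\tau j/\sigma_n).
\]
Since $|\psi(x)|\le\min(x^2,|x|^3)$, we have $|E(\tau)|\le AL(\tau^2+|\tau|^3)$.

For the upper bound we may assume that $L$ is small. For $|\tau|\le T=c/L$ we then have $|\tau|\le\sigma_n$ and $|E(\tau)|\le\tau^2/4$. Thus $|\phi(\tau)-e^{-\tau^2/2}|\le AL(\tau^2+|\tau|^3)e^{-\tau^2/4}$, and \eqref{eq:Esseen} gives $d(X_n)\le AL$.

For the lower bound put $\Theta(z)=\Re z-\Im z$. For $x\ge0$ we have $\Re\psi(x)\ge0\ge\Im\psi(x)$ and $\Theta(\psi(x))\ge c\min(x^2,x^3)$. The terms of $J$ therefore cannot cancel:
\[
\Theta(J(\tau))\ge|J(\tau)|,\qquad \Theta(J(\tau))\ge cL\tau^3\qquad(0\le\tau\le1).
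\]
Let $\tau\in[\tau_0,2\tau_0]$, with $\tau_0$ a small absolute constant. As $\omega$ is small, $|E-J|\le\Theta(J)/4$. Hence $\Theta(E)\ge\Theta(J)/2$ and $|E|\le\min(2\Theta(J),A\tau_0^2)$. It follows that
\[
\Theta(e^E-1)\ge\Theta(E)-2|E|^2\ge\Theta(J)/4\ge cL.
\]
Fix a smooth probability density $\chi$ supported in $[\tau_0,2\tau_0]$, and let $\hat\chi(x)=\int\chi(\tau)e^{i\tau x}d\tau$. Integration by parts gives
\[
cL\le\Bigl|\int\chi(\tau)\bigl(\phi(\tau)-e^{-\tau^2/2}\bigr)d\tau\Bigr|=|\E\hat\chi(W)-\E\hat\chi(\mathcal N)|\le d(X_n)\int|\hat\chi'(x)|\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
The star has $C=1$ and $\mu=1/(e(\ell-2)!)$, so it attains the stated order. For any pattern, \eqref{eq:kappa} and \eqref{eq:Cmax} give
\[
nL^2\le4k^2\kappa^2/\mu=4k^2e^k\kappa\prod_wr_w!.
\]
Let $j$ be the number of internal nodes with $r_w\ge2$. There are $(\ell-2)!/\prod_in_i!$ plane trees with $\ell-1$ nodes of which $n_i$ have $i$ children \cite[Chapter 6]{Pi06}. Hence
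\[
\kappa\le\frac{(\ell-2)!}{(s-1)!\,(k-j)!}.
\]
Moreover $s-1=1+\sum_w(r_w-1)$, and $\prod_wr_w!\le2^j(s-1)!/(j+1)!$. Indeed, equality holds if all $r_w\le2$, and raising some $r_w\ge2$ by one multiplies the left side by $r_w+1\le s$ and the right side by $s$. Since $2^j\binom kj\le3^k$, we conclude that
\[
nL^2\le\frac{4k^2(3e)^k}{k!}\,(\ell-2)!\le A\,(\ell-2)!.\qedhere
\]
\end{proof}

For the path with $k$ internal nodes, $\mu=e^{-k}$ and $C-1$ is at most a sum of two geometric variables with ratio $1/e$. So $\E C^2=O(1)$, which gives the order stated in the introduction. Our second example shows that a diverging mean and concentration do not imply normality.

\begin{proposition}\label{pro:example}
There is a sequence of pairs $(n,M)$ along which $\lambda_n\to\infty$ and $\sigma_n/\lambda_n\to0$, but $d(X_n)\ge c$.
\end{proposition}

\begin{proof}
Let $M$ be a star with $2j$ edges, $j$ of which are subdivided once, and let $j\to\infty$. Let $B$ be the number of leaves adjacent to the center that have degree $2$ in $M^*$. It is binomial with parameters $j$ and $1/e$. We have $C\ge\binom{j+B}j$, with equality unless one of the other $j$ leaves has degree $2j$ in $M^*$. That event has probability $o(1)$.

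Raising $B<j$ by one at least doubles $\binom{j+B}j$. For fixed $x$, the probability of $B\ge j/e+(x+1)\sqrt j$ is bounded away from $0$. So $\binom{j+B}j=o(\E C)$ uniformly on $\{B\le j/e+x\sqrt j\}$, and $C/\E C\to0$ in probability. Hence there are $a_j\to\infty$ with $\E[C;\,C\le a_j\E C]=o(\E C)$.

Take $n=\lfloor a_j^2\E C/\mu\rfloor$. Then $\sqrt{nv}\le a_j\E C$, so $L(n,M)\to1$. On the other hand, $\lambda_n\asymp n\mu\to\infty$ and $\sigma_n/\lambda_n\asymp1/a_j$, by Proposition~\ref{pro:compare} and \eqref{eq:order}.
\end{proof}

\section{Extension to Filled and Empty Nodes}\label{sec:extensions}

Let $H=H_n$ be a tree with $3\le\ell\le n$ nodes, of which an arbitrary set of $k\ge0$ are filled and the other $s\ge1$ are empty. Let $\alpha$ count the automorphisms that preserve this distinction. For a copy $a$ of $H$ in $K_n$, let $I_a$ indicate that $a$ occurs in the sense of \eqref{eq:F}, and put $p=\E I_a$. Let $N=\sum_aI_a$ have mean $\lambda$ and variance $\sigma^2$; in this section these depend on $n$. Formula \eqref{eq:mean} still gives $\lambda$. Write $a\sim b$ if the copies $a$ and $b$ share a node, which includes $a=b$, and set
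\[
C_a=\sum_{b\sim a}I_b,\qquad m=\sum_a\E[I_aC_a],\qquad L_n=\frac1m\sum_a\E\Bigl[I_aC_a\min\Bigl(1,\frac{C_a}{\sqrt m}\Bigr)\Bigr].
\]

\begin{theorem}\label{Th2}
For every such sequence $H_n$, the count $N$ is asymptotically normal if and only if $L_n\to0$. Either property implies $\ell=o(\sqrt n)$.
\end{theorem}

Separators are no longer available. We use Stein's method instead, with the decomposition of Barbour, Karo\'nski and Ruci\'nski \cite{BKR}. When $k\ell=o(n)$, $k_*=O(k)$ and $e_*=O(\ell)$, the probability \eqref{eq:F} equals
\begin{equation}\label{eq:Fasy}
s_1\cdots s_t\,n^{-e_*}e^{-k_*}\bigl(1+O(k\ell/n)\bigr).
\end{equation}
In particular $\E I_aI_b=p^2(1+O(k\ell/n))$ for $a\not\sim b$.

\subsection{The Size of the Pattern}

\begin{lemma}\label{lem:size}
If $L_n\to0$, or if $N$ is asymptotically normal, then $\ell=o(\sqrt n)$.
\end{lemma}

\begin{proof}
We have $m\ge\lambda$ and, as in \eqref{eq:Llow}, $L_n\ge\frac14\min(1,\sqrt m/\lambda)$. A bounded mean also forces an atom of mass bounded below. So either assumption gives $\lambda\to\infty$. By \eqref{eq:mean}, $\lambda\le An^{7/2}e^{-k}$. Since $p\le\ell n^{1-\ell}$, also $\lambda\le n\ell e^{-\ell(\ell-1)/(2n)}$. Thus $k=O(\log n)$ and $\ell=O(\sqrt{n\log n})$.

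If $L_n\to0$, then $m=o(\lambda^2)$, and the claim follows from
\[
\lambda^2\le\E N^2=m+(1+o(1))\lambda^2\frac{(n-\ell)_\ell}{(n)_\ell}\le m+(1+o(1))\lambda^2e^{-\ell^2/n}.
\]

Now let $N$ be asymptotically normal, and suppose that $x=\ell/\sqrt n\ge x_0>0$ along a subsequence. Since $N\ge0$, we have $\sigma=o(\lambda)$, so $\PP(N>0)\to1$. By R\'enyi and Szekeres \cite{RS}, the height of $T_n$ divided by $\sqrt n$ has a limit law whose distribution function is positive on $(0,\infty)$. Hence $H$ has diameter $o(\sqrt n)$.

Fix a large $y$ and a path $Q$ in $K_n$ with $r\in[y\sqrt n,2y\sqrt n]$ nodes, and condition on $Q\subset T_n$. By \eqref{eq:F}, each of the $(n-r)_\ell$ embeddings of $H$ that avoid $Q$ occurs with probability $(1+o(1))p$. Any other embedding that can occur meets $Q$ in a subpath, with $i=o(\sqrt n)$ nodes. There are at most $\ell^2r$ choices for this subpath and its preimage, and $(n-r)_{\ell-i}$ choices for the other nodes. By \eqref{eq:F}, the conditional probability is at most
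\[
\frac{(\ell+r)(n-k)^{n-\ell-r+i-1}}{r\,n^{n-r-1}}=(1+o(1))\,p\,\frac{\ell+r}{r\ell}\,n^{i-1}.
\]
For $0\le i=o(\sqrt n)$ and large $n$,
\[
\frac{n^i(n-r)_{\ell-i}}{(n)_\ell}\le\Bigl(1-\frac rn\Bigr)^{\ell-i}\Bigl(1-\frac\ell n\Bigr)^{-i}\le e^{-r\ell/(2n)}.
\]
If $y$ is large in terms of $x_0$, it follows that
\[
\E[N\mid Q\subset T_n]\le(1+o(1))(1+x^2+2xy)e^{-xy/2}\lambda\le\lambda/2.
\]
The path from $1$ to $2$ in $T_n$ has $r$ nodes with probability $(n-2)_{r-2}\,rn^{1-r}\sim(r/n)e^{-r^2/(2n)}$. So its number of nodes lies in $[y\sqrt n,2y\sqrt n]$ with probability bounded below. Given this event, $N$ has mean at most $\lambda/2$. This contradicts $\sigma=o(\lambda)$.
\end{proof}

\subsection{Variance and Weak Dependence}

In this subsection we assume that $\ell\to\infty$ and $\ell=o(\sqrt n)$, so that $\lambda\sim nse^{-k}/\alpha$. Put
\[
u=\ell^2\lambda/n,\qquad\varepsilon=k\ell\lambda/n\le u.
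\]
Then $\sum_{b\sim a}p\le u$ for every $a$. Moreover $\varepsilon=o(1+u)$, because $\varepsilon\le u/\sqrt\ell$ if $k\le\sqrt\ell$, and $\varepsilon\le A\ell^3e^{-\sqrt\ell}$ otherwise.

\begin{lemma}\label{lem:var}
We have $m\ge(7/6-o(1))\lambda u$. Consequently
\[
\sigma^2\sim\sum_{a\sim b}\Cov(I_a,I_b)\asymp m,\qquad\lambda\varepsilon=o(\sigma^2),\qquad u=o(\sigma).
\]
\end{lemma}

\begin{proof}
Assume the first claim. Together with $m\ge\lambda$ it gives $\lambda\varepsilon=o(m)$. The sum of covariances over $a\sim b$ lies between $m-\lambda u$ and $m$, and the sum over $a\not\sim b$ is $O(\lambda\varepsilon)$. Finally $u^2/m=O(u/\lambda)=O(\ell^2/n)$. This proves the consequences.

For the first claim we may assume $u>1/2$, since $m\ge\lambda$. Then $\alpha e^k=O(\ell^3)$, so $k=O(\log\ell)$. A \emph{gluing} of order $i$ is an isomorphism between two $i$-node subtrees of $H$. Identifying two copies of $H$ along it produces a tree. Call the gluing \emph{admissible} if no filled node of either copy gains an edge. By \eqref{eq:Fasy}, an admissible gluing contributes at least $(1-o(1))(2\ell-i)ne^{-2k}/\alpha^2$ to $m$, while $\lambda u\sim\ell^4ne^{-2k}/\alpha^2$. So it suffices to prove
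\begin{equation}\label{eq:gluings}
\sum_{\text{admissible gluings}}(2\ell-i)\ge(7/6-o(1))\ell^4.
\end{equation}

Suppose that at least $4\log_2\ell$ empty leaves have an empty neighbor. Deleting any set of them and gluing the rest by the identity is admissible, and \eqref{eq:gluings} follows. Otherwise $H$ has $t=O(\log\ell)$ leaves in all, because the number $s'$ of empty leaves with a filled neighbor satisfies $2^{s'-k}\le\alpha$.

In this case we glue along paths. Let $H$ contain $x_i$ paths with $i$ nodes, and put $y_i=\ell-i+1$. Then $\sum_{i=2}^jx_i\ge\sum_{i=2}^jy_i$ for $2\le j\le\ell$. To see this, build $H$ by adding leaves: the $h$-th node has at least $\min(j-1,h-1)$ earlier nodes within distance $j-1$, with equality for a path. Since $(2\ell-i)y_i$ is positive and decreasing, summation by parts gives $\sum(2\ell-i)y_i(x_i-y_i)\ge0$. There are $2x_i^2$ gluings along paths with $i\ge2$ nodes, and $x_i^2\ge y_i^2+2y_i(x_i-y_i)$. Thus
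\begin{equation}\label{eq:paths}
2\sum_{i=2}^\ell(2\ell-i)x_i^2\ge2\sum_{i=2}^\ell(2\ell-i)y_i^2\sim\frac76\ell^4.
\end{equation}
Such a gluing is admissible unless a filled node is an end of the common path or is identified with a node of degree at least $3$. A tree with $t$ leaves has at most $t$ nodes of degree at least $3$, and at most $t$ nodes at a given distance from a given node. So there are only $O(k\ell^2t^3)=o(\ell^3)$ exceptions, and \eqref{eq:gluings} follows.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $S$ be a set of at most $2\ell$ nodes, and let $N_S$ count the occurrences of $H$ that avoid $S$. Let $\mathcal E$ be the event that a given tree with nodes in $S$ occurs, where this tree has $k'\le2k$ filled nodes and at least one empty node. Then the law of $N_S$ given $\mathcal E$ can be coupled with its unconditional law so that the mean absolute difference is $O(\varepsilon)$.
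\end{lemma}

\begin{proof}
The unconditional law is the case of a single empty node. Let $\F$ be the forest induced by $T_n$ on the complement $S^c$, and put $n'=n-k'$. By \eqref{eq:F}, a forest $F$ on $S^c$ with components $F_i$ and $e_*$ edges satisfies
\[
\PP(F\subset\F\mid\mathcal E)=(n')^{-e_*}\prod_i|F_i|.
\]
These numbers determine the law of $\F$. Deleting each edge independently with probability $k'/n$ therefore turns the conditional law into the unconditional one. (Compare the edge deletion in \cite{Pi99}.)

Let $\tilde N\ge N_S$ count the occurrences in $\F$, with degrees measured in $\F$. By the last display, $\F$ can also be obtained as follows: add $w=|S|-k'\ge1$ new nodes to $S^c$, take a uniform tree containing a fixed spanning tree of the new nodes, and restrict it to $S^c$. At most one edge joins a copy contained in $\F$ to the new nodes. Apply \eqref{eq:F} to the case where no filled node has such an edge, and to each of the $kw$ other cases. A given copy in $S^c$ is then counted by $\tilde N$ with probability
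\[
\frac{\bigl(s(n'-k)+k(s+w)\bigr)(n'-k)^{|S^c|-\ell-1}}{(n')^{|S^c|-1}}=p\bigl(1+O(k\ell/n)\bigr).
\]
By \eqref{eq:Fasy}, the same estimate holds for the probability that it is counted by $N_S$. So $\E(\tilde N-N_S)=O(\varepsilon)$ under both laws, and the two means of $\tilde N$ differ by $O(\varepsilon)$.

The deletion destroys an occurrence in $\F$ only by removing one of its edges. On average it therefore destroys $O(\lambda\ell k'/n)=O(\varepsilon)$ occurrences. By the comparison of the means, it also creates only $O(\varepsilon)$.
\end{proof}

\subsection{The Criterion}

\begin{proof}[Proof of Theorem~\ref{Th2}]
By Lemma~\ref{lem:size} we may assume $\ell=o(\sqrt n)$. Passing to subsequences, we may also assume that $H$ is fixed or that $\ell\to\infty$.

For fixed $H$, the count $N$ is asymptotically normal by \cite[Section 2]{ISZ}. Also $L_n\le m^{-3/2}\sum_a\E[I_aC_a^2]\to0$. Indeed, $m\ge\lambda\sim nse^{-k}/\alpha$, while three occurrences with connected union form one of finitely many trees, each with $O_H(n)$ expected copies.

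Let $\ell\to\infty$. Put $W=(N-\lambda)/\sigma$ and $W_a=W-C_a/\sigma$. For $a\sim b$, let $C_{ab}\le C_a+C_b$ count the occurrences that meet $a$ or $b$, and put $W_{ab}=W-C_{ab}/\sigma$. Fix a function $f$ with $f'$ and $f''$ bounded; constants may now depend on $f$. Set
\[
D_{ab}=\int_0^1f'(W_a+xC_a/\sigma)\,dx-f'(W_{ab})=O\bigl(\min(1,C_{ab}/\sigma)\bigr).
\]
By Lemma~\ref{lem:couple}, $\sigma^{-1}\sum_a\E[(I_a-p)f(W_a)]=O(\lambda\varepsilon/\sigma^2)=o(1)$. Subtracting this from $\E[Wf(W)]$ gives
\[
\E[Wf(W)]=\sigma^{-2}\sum_{a\sim b}\E\bigl[(I_a-p)I_b\bigl(f'(W_{ab})+D_{ab}\bigr)\bigr]+o(1).
\]
Apply Lemma~\ref{lem:couple} to the node set of $a\cup b$ and the events $\{I_b=1\}$ and $\{I_aI_b=1\}$, the latter when it is possible. Since $\E C_{ab}\le2u$, we get
\[
\E[(I_a-p)I_bf'(W_{ab})]=\Cov(I_a,I_b)\,\E f'(W)+O\bigl((\E I_aI_b+p^2)u/\sigma\bigr).
\]
Furthermore $\E[C_{ab}\mid I_b=1]\le m/\lambda+2u$, so
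\[
\sum_{a\sim b}p\,\E[I_b|D_{ab}|]=O\bigl(\lambda u(m/\lambda+u)/\sigma\bigr)=o(\sigma^2).
\]
With Lemma~\ref{lem:var} we arrive at
\begin{equation}\label{eq:Stein}
\E[Wf(W)-f'(W)]=\sigma^{-2}\sum_{a\sim b}\E[I_aI_bD_{ab}]+o(1).
\end{equation}

By symmetry between $a$ and $b$, the right side is $O(L_n)+o(1)$. For a smooth Lipschitz function $h$, Stein's equation $f'(x)-xf(x)=h(x)-\E h(\mathcal N)$ has a solution with $f'$ and $f''$ bounded \cite[Lemma 2.4]{CGS}. So $L_n\to0$ implies asymptotic normality.

Conversely, let $W$ tend to $\mathcal N$ in law, and take for $f'$ the normal distribution function. Since $\E W^2=\E\mathcal N^2$, the variables $W^2$ are uniformly integrable, and the left side of \eqref{eq:Stein} tends to $0$. As $W_a\ge W_{ab}$ and $f'$ increases, $D_{ab}\ge0$. For each $B>0$ there is $c_B>0$ such that
\[
D_{ab}\ge c_B\min(1,C_a/\sqrt m)\qquad\text{on }\{|W_{ab}|\le B\}.
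\]
By Lemma~\ref{lem:couple}, $\E[|W_{ab}|\mid I_aI_b=1]\le1+O(u/\sigma)\le2$. By Markov's inequality, the sum in \eqref{eq:Stein} is then at least $c_Bm(L_n-2/B)$. Thus $\limsup L_n\le2/B$ for every $B$.
\end{proof}

\subsection{Subgraph Counts}

When all nodes are empty and there are few leaves, the criterion takes a simple form.

\begin{corollary}\label{Cor2}
Let $H_n$ be trees with a bounded number of leaves, $3\le\ell\le n$ nodes and $\tau$ subtrees. The number of subgraphs of $T_n$ isomorphic to $H_n$ is asymptotically normal if and only if $\ell^2+\tau/\ell=o(n)$.
\end{corollary}

For paths this reads $\ell=o(\sqrt n)$. For a fixed number $t\ge3$ of paths of equal length joined at a common end, it reads $\ell=o(n^{1/(t-1)})$.

\begin{proof}
Constants may depend on the bound for the number of leaves. As before we may assume that $\ell\to\infty$ and $\ell=o(\sqrt n)$. Put $G=\ell^3+\tau$.

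Let $U$ be a tree with at most $2\ell$ nodes and $O(1)$ leaves. Then $H$ can be glued to $U$ along a common subtree in $O(G)$ ways. Indeed, a path has $O(\ell)$ embeddings into $U$. Any other subtree of $H$ has $O(1)$ embeddings, since there are $O(1)$ choices for the image of a branching node and then for the image of each leaf. For $U=H$ the order $G$ is attained, by \eqref{eq:paths} and by the identity maps of the subtrees.

Now \eqref{eq:F} gives
\[
\lambda\sim\frac{n\ell}\alpha,\qquad m\asymp\frac{n\ell G}{\alpha^2},\qquad\sum_a\E[I_aC_a^2]=O\Bigl(\frac{n\ell G^2}{\alpha^3}\Bigr).
\]
Since $\frac14\min(1,\sqrt m/\lambda)\le L_n\le m^{-3/2}\sum_a\E[I_aC_a^2]$, we have $L_n\to0$ exactly when $G=o(n\ell)$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{pro:zero}}

Put $\delta=1/R$, which we may assume smaller than any given absolute constant. We first show that the generating function of planted trees satisfies a small perturbation of the equation $y=ze^{y-1}$. Then we extract its coefficients at a saddle point.

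Define
\[
\Phi(z,y)=\E z^{Z(\B)}y^{K(\B)},\qquad\Delta(z,y)=\E\bigl[h(\B)z^{Z(\B)}y^{K(\B)}\bigr],
\]
and define $\Delta^\circ$ like $\Delta$, with $\B^\circ$ in place of $\B$. On the bidisc $|z|,|y|\le e^\delta$ we have $|\Delta|,|\Delta^\circ|\le\delta^4|z|$. Decomposition at the root gives the formal identity
\[
\Phi=z\bigl(e^{\Phi-1}+p_q(y^q-\Phi^q)\bigr).
\]
Let $y(z)$ and $r(z)$ be the formal series $\E\bigl[z^{|\T|}\prod_b(1+h(b))\bigr]$ for the planted and the unplanted tree $\T$, respectively. Then $F_n(h)=[z^n]r(z)/P_1(n)$, and
\[
y=\Phi+\Delta,\qquad r=z\bigl(e^{\Phi-1}+p_{q+1}(y^{q+1}-\Phi^{q+1})\bigr)+\Delta^\circ,
\]
with all functions evaluated at $(z,y(z))$. Substituting $\Phi=y-\Delta$, we obtain
\begin{equation}\label{eq:system}
y=ze^{y-1}\bigl(1+\Gamma(z,y)\bigr),\qquad r=\Psi(z,y),
\end{equation}
where
\begin{align*}
\Gamma&=e^{-\Delta}-1+e^{1-y}\bigl(\Delta/z+p_q(y^q-(y-\Delta)^q)\bigr),\\
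\Psi&=z\bigl(e^{y-\Delta-1}+p_{q+1}(y^{q+1}-(y-\Delta)^{q+1})\bigr)+\Delta^\circ.
\end{align*}
The numbers $j3^jp_j$ are bounded, so $\Gamma=O(\delta^4)$ and $\Psi=ze^{y-1}+O(\delta^4)$ on the bidisc.

Let $\Omega=\{y:|y|<e^\delta,\ |ye^{1-y}|<e^{\delta/2}\}$. For $y\in\Omega$, Rouch\'e's theorem shows that $z(1+\Gamma(z,y))=ye^{1-y}$ has exactly one root $z=\zeta(y)$ in $|z|<e^\delta$. This root is simple, hence holomorphic in $y$. On $\Omega$ we thus have
\[
\zeta(y)=ye^{1-y-\gamma(y)},\qquad\gamma(y)=O(\delta^4),\qquad G(y):=\Psi(\zeta(y),y)=y+O(\delta^4),
\]
with $\gamma$ holomorphic. The first equation of \eqref{eq:system} has a unique formal solution with zero constant term, so $y(z)$ is the local inverse of $\zeta$. Lagrange inversion gives
\begin{equation}\label{eq:Lagrange}
n[z^n]r(z)=\frac1{2\pi i}\oint G'(y)\,\zeta(y)^{-n}\,dy.
\end{equation}

To choose the contour, put $\theta_0=\delta/10$ and
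\[
\Sigma=\{y:|y|\le1,\ |ye^{1-y}|\le e^{1-\cos\theta_0}\}.
\]
For $y=\rho e^{i\theta}$, the quantity $|ye^{1-y}|=\rho e^{1-\rho\cos\theta}$ increases with $\rho\le1$ and with $|\theta|\le\pi$. So $\Sigma$ is star-shaped, and its boundary is a curve $\rho(\theta)$ that is monotone in $|\theta|$ and has bounded length. The boundary consists of the arc $\{e^{i\theta}:|\theta|\le\theta_0\}$ and of a part on which $|ye^{1-y}|=e^{1-\cos\theta_0}$.

The set $\Omega$ contains a $c\delta$-neighborhood of $\Sigma$. On the neighborhood of half that width, Cauchy's estimates give
\[
\gamma'=O(\delta^3),\qquad\gamma''=O(\delta^2),\qquad G'=1+O(\delta^3).
\]
Near $1$ let $f(y)=-\log\zeta(y)=y-1-\log y+\gamma(y)$. By Rouch\'e's theorem, $f'=1-1/y+\gamma'$ has a zero $y_0=1+O(\delta^3)$, and $f(y_0)=O(\delta^3)$. We integrate over the boundary of $y_0\Sigma$.

On the arc $y=y_0e^{i\theta}$, $|\theta|\le\theta_0$, the second derivative of $f$ with respect to $\theta$ is $-y(1+\gamma'+y\gamma'')=-1+O(\delta)$. So the arc contributes
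\[
\frac{e^{nf(y_0)}}{2\pi}\int_{-\theta_0}^{\theta_0}(1+O(\delta))\,e^{-n\theta^2(1+O(\delta))/2}\,d\theta
=\frac{e^{nf(y_0)}}{\sqrt{2\pi n}}\bigl(1+O(\delta)+O(e^{-cn\delta^2})\bigr)
\]
to \eqref{eq:Lagrange}. On the rest of the contour,
\[
\log|\zeta(y)/\zeta(y_0)|=1-\cos\theta_0+O(\delta^3)\ge c\delta^2,
\]
so this part contributes $e^{nf(y_0)}O(e^{-cn\delta^2})$. Since $n\ge\delta^{-3}$, we have $\sqrt n\,e^{-cn\delta^2}\le\sqrt n\,e^{-cn^{1/3}}=O(\delta)$. Dividing by $nP_1(n)=(1+O(1/n))/\sqrt{2\pi n}$, we find
\[
F_n(h)=e^{nf(y_0)}\bigl(1+O(\delta)\bigr).
\]
For small $\delta$ this is nonzero and at most $e^n$ in modulus. \qed

\end{document}
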